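\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ko}{\mathcal{K}_0}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the Steiner symmetrization and general affine surface areas:
a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ye's theorem that, when $\phi(t^{n+1})$ is
concave, the $L_\phi$ affine surface area does not decrease under the
Steiner symmetrization and is largest, for given volume, at
origin-symmetric ellipsoids. The proof needs neither the semicontinuity of
affine surface areas nor Brunn's characterization of ellipsoids. The
equality case comes down to linear algebra, and is obtained with no
assumption on the curvature. The results for $L_\psi$ affine surface areas
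follow in a few lines.
\end{abstract}

\section{Introduction}

Blaschke's affine surface area \cite{Bl} is one of the basic invariants of
a convex body. Lutwak \cite{Lu2} placed it in the family of $L_p$ affine
surface areas, and Ludwig and Reitzner \cite{LR} found a still larger
family while classifying $SL(n)$ invariant valuations. To define it, let
$Conc(0,\infty)$ consist of the positive constants and of the concave
functions $\phi:(0,\infty)\to(0,\infty)$ with $\phi(t)\to0$ as $t\to0$ and
$\phi(t)/t\to0$ as $t\to\infty$, extended to $0$ by continuity. For a
convex body $K\subset\R^n$ with the origin in its interior, the
\emph{$L_\phi$ affine surface area} is
\[
as_\phi(K)=\int_{\partial K}
\phi\left(\frac{\kappa_K(y)}{\ip{y}{N_K(y)}^{n+1}}\right)
\ip{y}{N_K(y)}\,d\mu_K(y),
\]
where $\kappa_K$ is the generalized Gaussian curvature, $N_K$ the outer
unit normal and $\mu_K$ the surface measure. The choice
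$\phi(t)=t^{1/(n+1)}$ gives the classical affine surface area $as(K)$.

Ludwig \cite{Lud} deduced an affine isoperimetric inequality for $as_\phi$
from the Blaschke--Santal\'o inequality, for bodies with centroid at the
origin. For $L_p$ affine surface areas with $-n<p<1$, Zhang \cite{Zh}
noticed that the centroid condition can be dropped. Ye \cite{Ye} dropped it
for a class of functions $\phi$, by extending Hug's treatment \cite{Hug} of
$as(K)$ through the Steiner symmetrization $S_\xi$. We reprove his main
theorem in the following form, in which $|K|$ is the volume of $K$ and
$B_K$ is the origin-symmetric ball of that volume.

\medskip\noindent{\bf Theorem A.} {\em Suppose that the convex body
$K\subset\R^n$ contains the origin in its interior, that
$\phi\in Conc(0,\infty)$, and that $F(t)=\phi(t^{n+1})$ is concave. Then

\smallskip\noindent (i) $as_\phi(K)\le as_\phi(S_\xi K)$ for every
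$\xi\in S^{n-1}$;

\smallskip\noindent (ii) $as_\phi(K)\le as_\phi(B_K)$. For strictly concave
$F$, the bodies giving equality are exactly the origin-symmetric
ellipsoids.}

\medskip
The equality statement in \cite{Ye} assumes in addition that $\kappa_K>0$
almost everywhere.

Part (i) is a short concavity computation, and ours is in substance that of
\cite{Hug,Ye}. The heavier tools in \cite{Ye} all serve part (ii), and we
remove them in two ways.

First, \cite{Ye} passes to the limit of a sequence of symmetrals using the
upper semicontinuity theorem of \cite{LR}; the account of the classical case
in \cite{SW} also relies on semicontinuity. We use one application of
H\"older's inequality to a symmetral that contains a large ball, and then a
tangent line of $F$. These devices are old. Similar estimates appear in
\cite[p.~59]{Lu1} and \cite[Lemma 3.7]{Hug}, and the tangent line plays the
role of Jensen's inequality in \cite{Lud}.

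Second, the equality case in \cite{Ye} takes four steps: selecting a dense
set of directions of differentiability, solving Euler's equation for
Lipschitz functions by a lemma of Hug, applying a form of Brunn's theorem on
midpoints of chords, and locating the center of the resulting ellipsoid.
Lemma \ref{ellipsoid} replaces all four. Its point is that Ye's equality
condition, read as a statement about the two endpoints $y,z$ of a chord, is
\[
\ip{y^*}{z}=\ip{z^*}{y},\qquad\text{where }
y^*=\frac{N_K(y)}{\ip{y}{N_K(y)}}.
\]
This symmetry makes $y\mapsto y^*$ linear, and then $\ip{y^*}{y}=1$ is the
equation of an origin-symmetric ellipsoid. The last deduction is modeled on
the known characterization of inner product spaces by the symmetry of the
norm derivative; see \cite{Am,Ta}.

One could also obtain (ii) from the classical affine isoperimetric
inequality and its equality case \cite{Pe,Hug}, but this would move the
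difficulty into the quoted theorem. No isoperimetric inequality and no
characterization of ellipsoids is assumed below.

Section 2 fixes the notation and states the facts about curvature that we
use. Section 3 contains the proofs.

\section{Background and Notations}

Let $n\ge2$, and let $\Ko$ be the class of convex bodies in $\R^n$ with the
origin in their interiors. The unit ball $B_2^n$ has volume $\omega_n$, and
$\sigma$ is the surface measure on $S^{n-1}$. A boundary point is
\emph{regular} if it lies on only one supporting hyperplane. Almost all
boundary points are regular, so the regular points are dense.

Besides Blaschke's selection theorem and basic convexity \cite{Sch}, we use
three standard facts.

\smallskip\noindent
(a) A concave function on an open convex set is twice differentiable almost
everywhere, in Aleksandrov's sense. Its gradient is continuous on the set
where it exists \cite[Theorem 25.5]{Ro}.

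\smallskip\noindent
(b) The graph of a concave function $u$ of $n-1$ variables has curvature
$\det(-d^2u)/(1+\|\nabla u\|^2)^{(n+1)/2}$ almost everywhere
\cite[Section 2]{SW}.

\smallskip\noindent
(c) If $E\subset\partial K$ is a Borel set and $N_K(E)$ is the set of outer
unit normals at its points, then
\begin{equation}\label{gauss}
\int_E\kappa_K\,d\mu_K\le\sigma(N_K(E))\le n\omega_n .
\end{equation}
Indeed, $\kappa_K$ is the density of the absolutely continuous part of the
measure $E\mapsto\sigma(N_K(E))$; see \cite[Section 1]{Lud}.

\smallskip
For $K\in\Ko$ put
\[
d\nu_K=\ip{y}{N_K}\,d\mu_K,\qquad
k_K=\frac{\kappa_K^{1/(n+1)}}{\ip{y}{N_K}},\qquad
c_K=\left(\frac{\omega_n}{|K|}\right)^{2/(n+1)} .
\]
The measure $\nu_K$ has mass $n|K|$. If $\phi$ is constant, then
$as_\phi(K)$ is a fixed multiple of $|K|$ and Theorem A is trivial.
Otherwise $F(t)=\phi(t^{n+1})$ is \emph{admissible}, by which we mean
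concave and nonnegative on $[0,\infty)$ with $F(0)=0$. Such a function is
nondecreasing. For admissible $F$ let
\[
I_F(K)=\int_{\partial K}F(k_K)\,d\nu_K .
\]
Thus $as_\phi(K)=I_F(K)$ and $as(K)=\int k_K\,d\nu_K$.

An ellipsoid $\mathcal E=\{y:\ip{Ty}{y}\le1\}$, with $T$ symmetric and
positive definite, has curvature $(\det T)\ip{y}{N_{\mathcal E}}^{n+1}$ and
volume $\omega_n(\det T)^{-1/2}$. Hence $k_{\mathcal E}\equiv
c_{\mathcal E}$, and every origin-symmetric ellipsoid of volume $|K|$, in
particular $B_K$, satisfies
\begin{equation}\label{value}
I_F(\mathcal E)=n|K|\,F(c_K).
\end{equation}

Given $\xi\in S^{n-1}$, write $(x,t)$ for $x+t\xi$ with $x\in\xi^\perp$.
Let $D$ be the relative interior of the projection of $K$ to $\xi^\perp$.
The chord of $K$ over $x\in D$ runs from $(x,-g(x))$ to $(x,f(x))$, where
$f$ and $g$ are concave and positive at $0$. For any concave $u$ on $D$ with
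$u(0)>0$, set
\[
a_u=\det(-d^2u)^{1/(n+1)},\qquad b_u=u-\ip{x}{\nabla u}.
\]
Concavity gives $b_u\ge u(0)>0$.

\begin{lemma}\label{graph}
On the graph of $f$ we have $k_K=a_f/b_f$ almost everywhere and
$d\nu_K=b_f\,dx$, and likewise on the graph of $-g$. For admissible $F$,
\[
I_F(K)=\int_D\Big[b_f\,F\Big(\frac{a_f}{b_f}\Big)
+b_g\,F\Big(\frac{a_g}{b_g}\Big)\Big]\,dx .
\]
\end{lemma}

\begin{proof}
Let $W=(1+\|\nabla f\|^2)^{1/2}$. On the graph of $f$ we have
$N_K=(-\nabla f,1)/W$, $\ip{y}{N_K}=b_f/W$, $d\mu_K=W\,dx$ and, by (b),
$\kappa_K^{1/(n+1)}=a_f/W$. This proves the first claim, and reflection
gives it for $g$. The rest of $\partial K$ lies over the boundary of $D$.
Its regular points have normals in the $\sigma$-null set
$S^{n-1}\cap\xi^\perp$. By \eqref{gauss}, $\kappa_K=0$ almost everywhere on
this part, which therefore contributes nothing to $I_F(K)$.
\end{proof}

\section{Main Results}

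The Steiner symmetral $S_\xi K$ is the body in $\Ko$ obtained by replacing
both $f$ and $g$ by
\[
h=\tfrac12(f+g).
\]
The map $S_\xi$ preserves volume and inclusion, commutes with dilations, and
fixes origin-symmetric balls. The first two lemmas are classical, going
back to Gross \cite{Gr} and to Minkowski. Their proofs are included only for
completeness.

\begin{lemma}\label{round}
If $K\in\Ko$ and $r$ is smaller than the radius of $B_K$, then finitely many
Steiner symmetrizations turn $K$ into a body containing $rB_2^n$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the Hausdorff closure of the set of iterated symmetrals
of $K$. It suffices to show that $B_K\in\mathcal C$. The members of
$\mathcal C$ have volume $|K|$ and lie between two fixed origin-symmetric
balls, so $\mathcal C$ is compact. Since $S_\xi$ preserves the relations
$(1-\varepsilon)L\subset L'\subset(1+\varepsilon)L$, it is continuous on
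$\Ko$ and maps $\mathcal C$ into itself. Let $L$ minimize
$\int_L\|y\|^2\,dy$ over $\mathcal C$. Applying $S_\xi$ lowers this integral
by $\frac14\int_D(f+g)(f-g)^2\,dx$, where $D,f,g$ refer to $L$. So $f=g$ for
every $\xi$. Thus $L$ is invariant under all orthogonal reflections, and
$L=B_K$.
\end{proof}

\begin{lemma}\label{det}
At almost every point of $D$ we have $2a_h\ge a_f+a_g$, with equality only
if $a_f=a_g$.
\end{lemma}

\begin{proof}
Positive semidefinite $m\times m$ matrices satisfy Minkowski's inequality
$(\det A)^{1/m}+(\det B)^{1/m}\le\det(A+B)^{1/m}$. (If $A+B$ is singular, so
are $A$ and $B$. If not, a congruence makes $A+B$ the identity, and the
left side is at most $(\operatorname{tr}A+\operatorname{tr}B)/m=1$.) With
$m=n-1$ and $q=\frac{n+1}{n-1}>1$, this gives
\[
a_h^q\ge\frac{a_f^q+a_g^q}{2}\ge\Big(\frac{a_f+a_g}{2}\Big)^q ,
\]
and the second inequality is strict unless $a_f=a_g$.
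\end{proof}

The next lemma settles the equality cases.

\begin{lemma}\label{ellipsoid}
Let $K\in\Ko$. If for every $\xi\in S^{n-1}$ we have $b_f=b_g$ almost
everywhere on $D$, then $K$ is an origin-symmetric ellipsoid.
\end{lemma}

\begin{proof}
For regular $y\in\partial K$ let $y^*=N_K(y)/\ip{y}{N_K(y)}$, so that
$\ip{y^*}{y}=1$. We claim that any two regular points satisfy
\begin{equation}\label{sym}
\ip{y^*}{z}=\ip{z^*}{y}.
\end{equation}
If the segment $[y,z]$ lies in $\partial K$, a supporting hyperplane at its
midpoint contains $y$ and $z$. Then $y^*=z^*$ and both sides equal $1$.
Otherwise take $\xi=(y-z)/\|y-z\|$, so that $y=(x,f(x))$ and $z=(x,-g(x))$
with $x\in D$. As $y$ and $z$ are regular, $f$ and $g$ are differentiable at
$x$, and $b_f(x)=b_g(x)$ by the continuity in (a). Since
$y^*=(-\nabla f,1)/b_f$ and $z^*=(-\nabla g,-1)/b_g$ at $x$,
\[
\ip{y^*}{y-z}=\frac{f(x)+g(x)}{b_f(x)}=\frac{f(x)+g(x)}{b_g(x)}
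=\ip{z^*}{z-y},
\]
which is \eqref{sym}.

Choose a basis $z_1,\dots,z_n$ of $\R^n$ consisting of regular points, and
define a linear map $T$ by $Tz_i=z_i^*$. For regular $y$, the identity
$\ip{y^*}{w}=\ip{Tw}{y}$ holds for $w=z_1,\dots,z_n$ by \eqref{sym}, hence
for all $w\in\R^n$. Taking $w=y$ gives $\ip{Ty}{y}=1$, and by density this
holds on all of $\partial K$. Every ray from the origin meets $\partial K$,
so the quadratic form $\ip{Ty}{y}$ is positive definite and
$K=\{y:\ip{Ty}{y}\le1\}$.
\end{proof}

\subsection{The $L_\phi$ affine surface areas under the Steiner
symmetrization}

The two theorems of this subsection are parts (i) and (ii) of Theorem A.

\begin{theorem}\label{mono}
For admissible $F$, $K\in\Ko$ and $\xi\in S^{n-1}$, we have
$I_F(K)\le I_F(S_\xi K)$.
\end{theorem}

\begin{proof}
We have $b_f+b_g=2b_h$ and, by Lemma \ref{det}, $a_f+a_g\le2a_h$. As $F$ is
concave and nondecreasing,
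\[
b_f\,F\Big(\frac{a_f}{b_f}\Big)+b_g\,F\Big(\frac{a_g}{b_g}\Big)
\le(b_f+b_g)\,F\Big(\frac{a_f+a_g}{b_f+b_g}\Big)
\le2b_h\,F\Big(\frac{a_h}{b_h}\Big).
\]
Integrate over $D$ and apply Lemma \ref{graph} to $K$ and to $S_\xi K$.
\end{proof}

\begin{theorem}\label{iso}
For admissible $F$ and $K\in\Ko$, we have $I_F(K)\le I_F(B_K)$. When $F$ is
strictly concave, equality characterizes the origin-symmetric ellipsoids.
\end{theorem}

\begin{proof}
Write $c=c_K$, and let $R$ be the radius of $B_K$.

\smallskip\noindent\emph{Step 1: the case $F(t)=t$.}
For $0<r<R$, let $L\supset rB_2^n$ be an iterated symmetral of $K$ (Lemma
\ref{round}). Since $\ip{y}{N_L}\ge r$, we have
$\mu_L(\partial L)\le n|K|/r$. Theorem \ref{mono}, H\"older's inequality and
\eqref{gauss} give
\[
as(K)\le as(L)=\int_{\partial L}\kappa_L^{\frac1{n+1}}\,d\mu_L
\le(n\omega_n)^{\frac1{n+1}}\Big(\frac{n|K|}{r}\Big)^{\frac n{n+1}} .
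\]
Letting $r\to R$ and using $|K|=\omega_nR^n$, we obtain, for every
$K\in\Ko$,
\begin{equation}\label{classical}
as(K)\le n|K|\,c_K .
\end{equation}

\noindent\emph{Step 2: general $F$.}
There is $\lambda\ge0$ such that $F(t)\le F(c)+\lambda(t-c)$ for all
$t\ge0$. Put $t=k_K$ and integrate against $\nu_K$. By \eqref{classical} and
\eqref{value},
\[
I_F(K)\le n|K|F(c)+\lambda\big(as(K)-n|K|c\big)\le n|K|F(c)=I_F(B_K).
\]

\noindent\emph{Step 3: equality.}
Origin-symmetric ellipsoids give equality, by \eqref{value}. Conversely,
suppose that equality holds and $F$ is strictly concave. The line in Step 2
touches $F$ only at $c$, so $k_K=c$ almost everywhere, and $as(K)=n|K|c$.
Fix $\xi$. By Lemma \ref{graph}, and \eqref{classical} applied to
$S_\xi K$,
\[
\int_D2a_h\,dx=as(S_\xi K)\le n|K|c=as(K)=\int_D(a_f+a_g)\,dx .
\]
Lemma \ref{det} now forces $a_f=a_g$ almost everywhere. But $k_K=c$ means
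that $a_f=cb_f$ and $a_g=cb_g$. Hence $b_f=b_g$ almost everywhere, and Lemma
\ref{ellipsoid} finishes the proof.
\end{proof}

\subsection{The $L_\psi$ affine surface areas under the Steiner
symmetrization}

Let $Conv(0,\infty)$ consist of the positive constants and of the convex
functions $\psi:(0,\infty)\to(0,\infty)$ that tend to $\infty$ at $0$ and to
$0$ at $\infty$; for the latter put $\psi(0)=\infty$. Ludwig's $L_\psi$
affine surface area \cite{Lud} is
$as_\psi(K)=\int_{\partial K}\psi(k_K^{n+1})\,d\nu_K$. The companion of
Theorem A in \cite{Ye} needs no new argument.

\begin{theorem}
Let $K\in\Ko$ and $\psi\in Conv(0,\infty)$, and suppose that
$G(t)=\psi(t^{n+1})$ is convex. Then $as_\psi(K)\ge as_\psi(S_\xi K)$ for
every $\xi\in S^{n-1}$, and $as_\psi(K)\ge as_\psi(B_K)$. When $G$ is
strictly convex, equality in the second inequality characterizes the
origin-symmetric ellipsoids.
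\end{theorem}

\begin{proof}
The function $G$ is nonincreasing, so $G(\varepsilon)-G(t+\varepsilon)$ is
admissible for every $\varepsilon>0$. Since $\nu_K$ and $\nu_{S_\xi K}$ have
the same mass, Theorem \ref{mono} gives
\[
\int G(k_K+\varepsilon)\,d\nu_K\ge
\int G(k_{S_\xi K}+\varepsilon)\,d\nu_{S_\xi K}.
\]
The first inequality follows by monotone convergence as $\varepsilon\to0$.

Next, $G(t)\ge G(c_K)-\lambda(t-c_K)$ for some $\lambda\ge0$ and all
$t\ge0$. Integrating and using \eqref{classical}, we get
$as_\psi(K)\ge n|K|G(c_K)$. The right side is the value of $as_\psi$ at
every origin-symmetric ellipsoid of volume $|K|$. If $G$ is strictly convex,
equality forces $k_K=c_K$ almost everywhere, and Step 3 above shows that $K$
is then such an ellipsoid.
\end{proof}

\noindent{\bf Remark.} The $L_p$ affine surface area corresponds to the
function $t^{p(n+1)/(n+p)}$ in the role of $F$ or $G$. This function is
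strictly concave for $0<p<1$ and strictly convex for $-n<p<0$. In both
ranges we recover the $L_p$ affine isoperimetric inequality and its equality
case, for every $K\in\Ko$.

\begin{thebibliography}{99}
\small
\bibitem{Am} D. Amir, \emph{Characterizations of Inner Product Spaces},
Birkh\"auser, Basel, 1986.
\bibitem{Bl} W. Blaschke, \emph{Vorlesungen \"uber Differentialgeometrie
II}, Springer, Berlin, 1923.
\bibitem{Gr} W. Gross, Die Minimaleigenschaft der Kugel,
\emph{Monatsh. Math. Phys.} 28 (1917), 77--97.
\bibitem{Hug} D. Hug, Contributions to affine surface area,
\emph{Manuscripta Math.} 91 (1996), 283--301.
\bibitem{Lud} M. Ludwig, General affine surface areas, \emph{Adv. Math.}
224 (2010), 2346--2360; arXiv:0908.2191.
\bibitem{LR} M. Ludwig and M. Reitzner, A classification of $SL(n)$
invariant valuations, \emph{Ann. of Math.} 172 (2010), 1219--1267.
\bibitem{Lu1} E. Lutwak, Extended affine surface area, \emph{Adv. Math.}
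85 (1991), 39--68.
\bibitem{Lu2} E. Lutwak, The Brunn--Minkowski--Firey theory II: affine and
geominimal surface areas, \emph{Adv. Math.} 118 (1996), 244--294.
\bibitem{Pe} C. M. Petty, Affine isoperimetric problems,
\emph{Ann. New York Acad. Sci.} 440 (1985), 113--127.
\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton
University Press, 1970.
\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski
Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{SW} C. Sch\"utt and E. M. Werner, Affine surface area,
arXiv:2204.01926.
\bibitem{Ta} R. A. Tapia, A characterization of inner product spaces,
\emph{Proc. Amer. Math. Soc.} 41 (1973), 569--574.
\bibitem{Ye} D. Ye, On the monotone properties of general affine surface
areas under the Steiner symmetrization, \emph{Indiana Univ. Math. J.} 63
(2014), 1--19; arXiv:1205.6145.
\bibitem{Zh} G. Zhang, New affine isoperimetric inequalities,
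\emph{Proceedings of ICCM 2007}, Vol.~II, 239--267.
\end{thebibliography}
\end{document}
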